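# POSITIVE MODULAR INVARIANTS FROM GALOIS THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a linear combination of Galois matrices is a physical modular invariant. In any unitary rational conformal field theory, $T$-invariance confines the construction to a 2-group, and positivity imposes a simple condition on the signs of conjugate quantum dimensions. For WZW theories we solve this condition at all ranks and levels. A Galois invariant in which the vacuum couples to a field other than a simple current exists for exactly twelve theories.

## 1. The Galois matrices and the modular group

Fuchs, Gato-Rivera, Schellekens and Schweigert [1] showed that the Galois symmetry of the modular matrix $S$ [2,3] yields integer matrices commuting with $S$, and that several exceptional invariants of WZW theories arise in this way. They left open the role of Galois elements of even order larger than two, and above all the question of positivity. For WZW theories they expected positive invariants, apart from infinite series of standard type, only at low levels.

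The sequel [4] investigated this by computer, mainly for rank at most 8 and up to 2500 primary fields. Much later Gannon [5] bounded the levels at which a given affine algebra has an exceptional extension, by a threshold that grows roughly like the cube of the rank. Rank-independent results exist for a special class of extensions in type $A$ [6]. The last two works concern actual extensions of the chiral algebra. They do not apply to a matrix that is only known to be positive.

Consider a unitary theory with vacuum label $0$, so that $S_{0i}>0$, and put $d_i=S_{i0}/S_{00}$. Let $N$ be a multiple of the order of $T$. We use the following facts [3,7,8]. The matrices $S$ and $T$ have entries in $\mathbb Q(\zeta_N)$ and define a representation $\mathcal D$ of $SL_2(\mathbb Z_N)$. For $\ell\in\mathbb Z_N^*$ the automorphism $\sigma_\ell:\zeta_N\mapsto\zeta_N^\ell$ acts as
$$\sigma_\ell(S_{ij})=\epsilon_\ell(i)\,S_{\ell i,\,j},\qquad \epsilon_{\ell\kappa}(i)=\epsilon_\ell(\kappa i)\,\epsilon_\kappa(i), \tag{1}$$
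with signs $\epsilon_\ell(i)$ and permutations $i\mapsto\ell i$. The Galois matrices $(\Pi_\ell)_{ij}=\epsilon_\ell(i)\delta_{j,\ell i}$ are the images under $\mathcal D$ of the matrices ${\rm diag}(\ell,\ell^{-1})$. We write
$$\eta_\ell(i)=\epsilon_\ell(i)\,\epsilon_\ell(0)={\rm sign}\,\sigma_\ell(d_i). \tag{2}$$

A *Galois invariant* is a real linear combination $Z$ of the $\Pi_\ell$ that commutes with $S$ and $T$, has non-negative integer entries, and has $Z_{00}=1$. This includes every physical invariant obtained from the Galois matrices of [1], for cyclic or non-cyclic groups. We call $Z$ an *exceptional extension* if $Z_{0j}\neq0$ for some $j$ that is not a simple current.

In this paper we first derive conditions for $T$-invariance and positivity in a general theory. We then use them to prove the following.

*Let $g$ be a simple Lie algebra and $k\ge1$. The WZW theory $(g)_k$ has a Galois invariant that is an exceptional extension if and only if it is one of*

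- $(A_2)_5,\ (A_4)_3,\ (G_2)_3,\ (G_2)_4,\ (F_4)_3$,
- $(A_9)_2,\ (D_7)_3,\ (E_6)_4,\ (E_7)_3$,
- $(A_1)_{28},\ (A_{27})_2,\ (C_{28})_1$.

The twelve invariants themselves are known, and the first nine were obtained as Galois invariants in [1]. What is new is that the list is complete. We do not assume that $Z$ belongs to a conformal field theory.

## 2. $T$-invariance

Let $K$ be the group of those $\ell\in\mathbb Z_N^*$ that are $\pm1$ modulo each odd prime power dividing $N$. It is a 2-group. We first show that *a linear combination $Z$ of Galois matrices that commutes with $S$ and $T$ is a linear combination of the $\Pi_\ell$ with $\ell\in K$.*

To prove this, write $Z=\sum f_\ell\Pi_\ell$. On a vector that transforms with a character $\chi$ of the diagonal subgroup, $Z$ acts as $F(\chi)=\sum f_\ell\chi(\ell)$. By Schur's lemma $Z$ is a scalar on each irreducible constituent $\pi$ of $\mathcal D$. Hence $F$ is constant on the characters that occur in $\pi$.

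Factorize $\pi=\bigotimes_p\pi_p$ and $\chi=\prod_p\chi_p$ over the primes dividing $N$. For odd $p$, fix a character $\omega_p$ of $\mathbb Z_p^*$ with $\omega_p(-1)=-1$. We claim that $\pi_p$ contains the trivial character if $\pi_p(-1)=1$, and contains $\omega_p$ if $\pi_p(-1)=-1$.

This is clear if $\pi_p$ is trivial. Otherwise let $p^b>1$ be the order of $\pi_p(t)$, where $t$ is the element represented by $T$. The conjugates of $t^{p^b}$ generate the kernel of reduction modulo $p^b$ [9], so $\pi_p$ is a representation of $SL_2(\mathbb Z_{p^b})$. Take an eigenspace of $\pi_p(t)$ whose eigenvalue has order $p^b$. Diagonal matrices conjugate $t$ to $t^{\ell^2}$, so the stabilizer of this eigenspace in $\mathbb Z_{p^b}^*$ is $\{\pm1\}$. Its translates therefore span a representation induced from $\{\pm1\}$, which contains every character of the right parity. This proves the claim.

Let $\bar\chi$ be obtained from $\chi$ by replacing each $\chi_p$ with $p$ odd by $1$ or $\omega_p$, according to its parity. If $\chi$ occurs in $\pi$ then so does $\bar\chi$, and thus $F(\chi)=F(\bar\chi)$. But $F(\bar\chi)$ depends only on the restriction of $\chi$ to $K$. It is therefore of the form $\sum_{\ell\in K}f'_\ell\chi(\ell)$, and $Z=\sum_{\ell\in K}f'_\ell\Pi_\ell$.

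If $\ell^2=1$, then $\Pi_\ell$ represents a central element and commutes with $S$ and $T$. If $16\nmid N$, these $\ell$ make up all of $K$. In that case their span is exactly the Galois part of the commutant, and elements of higher order give nothing new.

## 3. Positivity

Let $H$ be a subgroup of $\mathbb Z_N^*$. We say that a label $i$ *survives* if $\eta_\kappa(i)=1$ for all $\kappa\in H$ that fix $i$. We call $H$ *positive* if
$$\eta_\ell(i)=1\quad\text{for all }\ell\in H\text{ and all surviving }i. \tag{3}$$
If $\kappa0=0$, then $\sigma_\kappa(d_i)=d_i$ for all $i$, so that $\eta_\kappa\equiv1$ [1]. In particular, all Galois conjugates of the vacuum survive.

We now show that *for every Galois invariant $Z$, the group $H$ generated by the $\ell\in K$ with $z_\ell:=Z_{0,\ell0}\neq0$ is positive.*

By section 2 we may write $Z=\sum_{\ell\in K}f_\ell\Pi_\ell$. Since $Z$ commutes with each $\Pi_\tau$ and is non-negative, $z_\ell\ne0$ implies $\epsilon_\tau(\ell0)=\epsilon_\tau(0)$ for all $\tau$. This is the parity rule of [3,10,11]. By (1) it follows that $\epsilon_\ell(0)$ is a character of $H$. The matrices $\tilde\Pi_\ell=\epsilon_\ell(0)\Pi_\ell$ therefore represent $H$.

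Let $K_0\subseteq H$ be the stabilizer of the vacuum in $K$, and let $E$ be the average of the permutation matrices $\tilde\Pi_\kappa$, $\kappa\in K_0$. We have $z_\ell=\epsilon_\ell(0)\sum_{\kappa\in K_0}f_{\ell\kappa}\epsilon_\kappa(0)$, and hence
$$ZE=\frac1{|K_0|}\sum_{\ell\in H}z_\ell\,\tilde\Pi_\ell .$$
This matrix is non-negative. Up to normalization, $z$ is a probability distribution on $H$ whose support generates $H$ and contains the identity. Its convolution powers converge to the uniform distribution. Taking powers of $ZE$, we conclude that
$$P_H=\sum_{\ell\in H}\tilde\Pi_\ell$$
is non-negative. Its entries are
$$(P_H)_{i,\ell i}=\eta_\ell(i)\sum_{\kappa\in H,\ \kappa i=i}\eta_\kappa(i). \tag{4}$$
The sum is positive if $i$ survives. Otherwise it is the sum of a non-trivial character and vanishes. This proves (3).

There is also a converse. If $H$ is positive, then (3) applied to the orbit of the vacuum shows that $\epsilon_\ell(0)$ is a character. Thus (4) holds and $P_H$ is non-negative. *If moreover $\ell^2=1$ for all $\ell\in H$, and only the identity fixes the vacuum, then $P_H$ is a Galois invariant.*

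## 4. WZW theories

Put $h=k+g^\vee$, with $g^\vee$ the dual Coxeter number, and label the fields by shifted weights $a=\Lambda+\rho$. Then $\ell$ acts by scaling $a$ and reflecting back into the alcove [3]. Let $m=h$ for simply laced $g$, $m=2h$ for $B_r,C_r,F_4$, and $m=3h$ for $G_2$. We take $N$ divisible by $2m$ and write $|x|$ for the least absolute residue of $x$ modulo $m$.

We call the integers $x_\alpha(a)=(m/h)(\alpha,a)$, for $\alpha>0$, the *heights* of $a$. The Weyl formula gives
$$\sigma_\ell(d_a)=\prod_{\alpha>0}\frac{[x_\alpha(a)]}{[x_\alpha(\rho)]},\qquad [x]=\sin\frac{\pi\ell x}{m}. \tag{5}$$
If $\ell$ fixes $a$, then multiplication by $\ell$ permutes the numbers $\pm x_\alpha(a)$ modulo $m$, separately for each root length. If it permutes the numbers $\pm x_\alpha(\rho)$, then $S_{\ell0,0}=S_{00}$ and $\ell0$ is a simple current. This holds in particular for $\ell\equiv\pm1$ mod $m$, and we call such $\ell$ *trivial*.

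An *involution* will be a non-trivial $\ell\in K$ with $\ell^2\equiv1$ mod $m$, represented by $|\ell|$. Since $K$ is a 2-group and $\ell^2\equiv-1$ is impossible in $K$, a subgroup that has a non-trivial element contains an involution.

From now on $H$ is the positive group of a Galois invariant. It suffices to show that $H$ contains no involution. All labels used below have $\eta_\ell=1$ for trivial $\ell$, so such a label survives if no involution in $H$ fixes it. By (3), two surviving labels with opposite $\eta_\ell$ exclude $\ell$ from $H$.

We begin with the lowest ranks and levels. If $S_{00}^2$ is rational, every $\ell0$ is a simple current. This disposes of level 1 for types $A,B,D,E$ and of level 2 for $B_r,D_r,E_8$. For three further families we quote the classification of all physical invariants. The vacuum couples only to simple currents

- for $(A_1)_{h-2}$, $(A_{h-3})_2$ and $(C_{h-2})_1$, unless $h=12$ or $30$ [10,12,13];
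- for $(A_2)_{h-3}$ and $(A_{h-4})_3$, unless $h=8$, $12$ or $24$ [13,14];
- for $(B_r)_3$ with $r\ge3$ and $(D_r)_3$ with $r\ge4$, except for $(D_7)_3$ [15].

The labels of $(A_1)_{h-2}$ and $(C_{h-2})_1$ are $x=1,\dots,h-1$. The vacuum is $x=1$, we have $d_x=\sin(\pi x/h)/\sin(\pi/h)$, and $\ell$ acts as $x\mapsto\pm\ell x$ mod $2h$. For $h=12$ the exceptional vacuum block is $\{1,7\}$, so $H$ reduces to $\{\pm1,\pm7\}$ modulo 24. The label $x=2$ survives and has $\eta_7=-1$. Hence there is no exceptional Galois extension for $(A_1)_{10}$ or $(C_{10})_1$.

For $h=30$ take the four $\ell$ that are $\pm1$ modulo the powers of 3 and of 5 in $N$, and $1$ modulo the rest of $N$. Modulo 60 they are $1,29,41,49$. They have $\eta_\ell(x)=1$ for $x$ coprime to 30. If $x$ is divisible by 2, 3 or 5, it is fixed with $\eta=-1$ by 29, 41 or 49 respectively. This group is thus positive, and by section 3 it gives an exceptional extension.

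The same group works for $(A_{27})_2$. There the eigenvalues of $\exp(2\pi{\rm i}a/h)$ form a coset of the 30th roots of unity with two points $v\,e^{\pm\pi{\rm i}x/30}$ removed, where $v^{56}=1$. The labels are thus pairs $(v,x)\sim(-v,30-x)$, with quantum dimension $d_x$. Taking $56\mid N$, our four $\ell$ fix $v$ and act on $x$ as before.

In the second family $h=8$ is on the list. For $h=12,24$, a label determines three gaps $a_1,a_2,h-a_1-a_2$. For $A_2$ these are its affine Dynkin labels, and at level 3 they are the gaps between the three residues missing from its coordinates. The conjugate dimension is $[a_1][a_2][a_1+a_2]/([1]^2[2])$. An involution fixing the label must permute $\pm a_1,\pm a_2,\pm(a_1+a_2)$. The involutions
$$(h,\ell)=(12,5),\ (24,5),\ (24,7),\ (24,11)$$
have $\eta_\ell=-1$ on $(a_1,a_2)=(1,2),(1,9),(1,3),(1,2)$ respectively. No involution fixes these labels, so all four are excluded.

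## 5. The classical algebras

It remains to treat $A_{n-1}$ with $n,k\ge4$, $C_r$ with $r,k\ge2$, and $B_r$ ($r\geq3$), $D_r$ ($r\geq4$) with $k\ge4$. For $A_{n-1}$ put $r=\lfloor n/2\rfloor$. Every $r$-element subset $X$ of the set $\Omega$ below defines a label, and in all cases $2\le r\le|\Omega|-2$.

| $g$ | $\Omega$ | $q$ | coordinates of $a$ | $e(x)$ |
|---|---|---|---|---|
| $A_{n-1}$, $n$ odd | $0<x<h/2$ | $h$ | $\pm x$ and $0$ | ${\rm sign}\sin(2\pi\ell x/h)$ |
| $A_{n-1}$, $n$ even | odd $x$, $0<x<h$ | $2h$ | $\pm x/2$ | ${\rm sign}\sin(\pi\ell x/h)$ |
| $B_r$ | odd $x$, $0<x\le h$ | $2h$ | $x/2$ | ${\rm sign}\sin(\pi\ell x/2h)$ |
| $C_r$ | $0<x<h$ | $2h$ | $x$ | ${\rm sign}\sin(\pi\ell x/h)$ |
| $D_r$ | $0\le x\le h/2$ | $h$ | $x$ | $1$ |

Write $\bar x$ for the least absolute residue of $\ell x$ modulo $q$. If $\ell$ fixes the label, then $\bar X=X$. Up to a sign independent of $X$, formula (5) gives
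$$\eta_\ell(X)=\prod_{x\in X}e(x)\prod_{x<y\in X}{\rm sign}\,(\bar y-\bar x). \tag{6}$$
In type $A$ the second product is absent, because charge conjugation pairs off the remaining roots.

Let $O=\{x\in\Omega\mid x^2\equiv1\ {\rm mod}\ q\}$. This is a group modulo $\pm1$. If $|O|=1$, all elements of $K$ are trivial, so we assume $|O|\geq2$. Call $X$ *free* if it contains exactly one element of $O$, or all but one. Since $O$ acts freely on itself, a free set is fixed only by elements of $K$ that are $\pm1$ mod $q$. It therefore survives.

Two neighbours in $\Omega$ can both lie in $O$ only if $\Omega$ consists of odd numbers and they are $h/2\pm1$. In that case $3,5\notin O$ unless $h=12$. Hence $|O|\le|\Omega\setminus O|+1$, except for $h=12$ in type $B$ and in type $A$ with $n$ even. Those cases are treated separately below.

Given distinct $x,x'\notin O$ and distinct $y,y'\in O$, there is then a set $Y$ for which the four $r$-sets
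$$Y\cup\{x,y\},\quad Y\cup\{x,y'\},\quad Y\cup\{x',y\},\quad Y\cup\{x',y'\} \tag{7}$$
are all free. Indeed, if $r\le|\Omega\setminus O|$ take $Y$ disjoint from $O$. Otherwise $r\ge|O|$, and we take $Y\supseteq O\setminus\{y,y'\}$.

For $\ell\in H$ the four signs must agree. In type $A$ this means that $e$ is constant on $O$ and on $\Omega\setminus O$. In the other types, let $\ell$ be an involution and take $y=1$, $y'=\ell$. By (6) the product of the four signs is $\varphi(x)\varphi(x')$, where
$$\varphi(x)={\rm sign}\big((x-\ell)(\bar x-\ell)\big).$$
So $\varphi$ must be constant on $\Omega\setminus O$.

We also use a remark about complements. The sign (6) is a minor of a signed permutation matrix. In types $C$ and $D$, if $\bar x\equiv x$ mod 2 for all $x$, Jacobi's identity for complementary minors shows that $X$ and $\Omega\setminus X$ have the same sign up to a constant. Complements of free sets are free, so we may then assume $r\le|\Omega|/2$.

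**Type $A$, $n$ odd.** For an involution $\ell\ne h/2-1$, the numbers $\ell\pm1$ lie in $\Omega\setminus O$ and $e(\ell\pm1)=\pm1$. For $\ell=h/2-1$ we have $2,3\notin O$, with $e(2)=-1$ and $e(3)=1$.

**Type $A$, $n$ even.** Let $\ell\in H$ be non-trivial. We may take $1<\ell<h-1$, so that $e(1)=1$. Choose an even $y$ in $[2,h-2]$ with $\ell y\equiv\pm1$ mod $h$ for odd $h$, or $\ell y\equiv\pm2$ for even $h$. Then
$$e(y-1)\,e(y+1)={\rm sign}(|\ell y|-|\ell|)=-1 .$$
For $h\neq12$ it follows that $e=1$ on $O$ and $e=-1$ elsewhere. Now $e(3)=e(5)=-1$ places $\ell/h$ in $(\frac13,\frac25)\cup(\frac35,\frac23)$, where $e(7)=1$. Thus $7\in O$, and $h=8$ or $24$. For $h=24$ there is no unit $\ell$ in this range.

For $h=8$ and $h=12$ one finds directly that $e=1$ on $O$ and $e=-1$ elsewhere. The set $\{1,h-1\}$ and its complement are fixed only by trivial $\ell$. Their signs are opposite to those of the vacua $\{1,3\}$ and $\{1,3,5,7\}$, which settles $n=4$ and $n=8$. For $n=6$, $h=12$, compare the free sets $\{1,3,5\}$ and $\{1,3,9\}$.

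**Type $C$.** Even numbers are not in $O$, and $\varphi(\ell-1)=1$ because $\ell-1$ is fixed. If $\ell<h/2$, then $\varphi(2)=-1$. If $h/2<\ell<h-1$, let $x$ be the largest even element of $\Omega$. Then $\bar x$ is $h-\ell$ or $2\ell-h$, and $\varphi(x)=-1$.

For $\ell=h-1$, with $h$ even, even $x$ are fixed, odd $x$ go to $h-x$, and $e(x)=(-1)^{x+1}$. Assume $r\le|\Omega|/2$, and compare $Y\cup\{2\}$ with $Y\cup\{3\}$, where $Y\cap O=\{1\}$. The ratio of their signs is $-(-1)^{|Y\setminus\{1,h-2\}|}$. It equals $-1$ if we include $h-2$ in $Y$ exactly when $r$ is odd. Such a $Y$ exists: for $h=6$ it is $\{1\}$, and for $h\ge8$ we have $|\Omega\setminus O|\ge h/2+1$.

**Type $D$.** Here $\varphi(0)=1$. If $\ell<h/3$, then $\varphi(2)=-1$. If $\ell>h/3$ and $\ell\neq h/2-1$, then $\varphi(x)=-1$ for $x=(h-1)/2$ or $x=h/2-2$, according as $h$ is odd or even.

For $\ell=h/2-1$ all even numbers are fixed. Assume $r\le|\Omega|/2$, and let $Y$ consist of $1$ and of $r-2$ even numbers larger than 2. Then $Y\cup\{0\}$ and $Y\cup\{2\}$ are free and have opposite signs.

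**Type $B$.** If $\ell<h/2$, then $\varphi(3)=-1$. For odd $h$ we have $\varphi(h)=1$, and $\varphi(h-2)=-1$ if $\ell>h/2$. This settles odd $h$.

Let $h\neq12$ be even. For $\ell=h-1$ the second product in (6) is constant and $e(3)=-e(5)$, so (7) excludes this $\ell$. Replacing $\ell$ by $h-\ell$ reverses the order of all the $\bar x$, which does not change the product of the four signs in (7). For the other involutions it therefore suffices to find $x\notin O$ with $\varphi(x)=1$ when $\ell<h/2$.

The set $\Omega\setminus O$ is symmetric about $h/2$ and is permuted by $x\mapsto\bar x$. If it meets the interval $(\ell,h-\ell)$, more than half of its elements exceed $\ell$. One of these then has $\bar x>\ell$ as well. If it does not meet this interval, then $\ell=h/2-1$ and $\varphi(5)=1$.

For $h=12$ we have $r=3$ or $4$. Consider the free sets
$$\{1,3,9\},\ \{3,5,9\},\ \{3,7,9\}\qquad\text{and}\qquad\{1,3,5,7\},\ \{1,5,7,9\},\ \{3,5,7,11\}.$$
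For each of $\ell=5,7,11$, formula (6) takes both values on each of the two triples. This completes the classical algebras.

## 6. The exceptional algebras

For $E_6,E_7,E_8,F_4$ we use the labels $\Lambda_t=t\vartheta$, $0\le2t\le k$, where $\vartheta$ is the highest root. The heights of the roots with $(\alpha,\vartheta)=1$ form three strings with a common centre, as in the universal dimension formula of [16]. Put $w=m/h$ and $s=w(t+g^\vee/2)$. Then (5) gives
$$\sigma_\ell\Big(\frac{d_{\Lambda_{t+1}}}{d_{\Lambda_t}}\Big)=\frac{[2s+w]}{[2s-w]}\prod_{i=1}^3\frac{[s+b_i]}{[s-b_i]},$$
where $(b_i)=(2,3,5),(3,5,8),(5,9,14),(3,4,7)$ for the four algebras in turn. Since $[x+y][x-y]=[x]^2-[y]^2$, the sign of this ratio is
$$R(s)={\rm sign}\big(|2\ell s|-|\ell w|\big)\prod_{i=1}^3{\rm sign}\big(|\ell s|-|\ell b_i|\big). \tag{8}$$
If $\Lambda_t$ and $\Lambda_{t+1}$ survive, $R(s)=-1$ excludes $\ell$.

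**$E_r$ with $h>2g^\vee$.** Let $\nu(y)$ be the number of exponents $\ge y$ of the subalgebra $A_5$, $D_6$ or $E_7$ orthogonal to $\vartheta$. Let $\mu(z)$ be the number of $i$ with $-b_i<z<b_i$, and put $c=t+(g^\vee-1)/2$. For $0<x<h/2$, the number of heights of $\Lambda_t$ congruent to $\pm x$ is
$$M(x)=\nu(x)+\nu(h-x)+\mu(x-c)+\mu(h-x-c)+\delta, \tag{9}$$
where $\delta=1$ if $x\equiv\pm2c$ and $\delta=0$ otherwise. An involution $u$ that fixes $\Lambda_t$ has $M(u)=M(1)\ge r-1$.

We claim that for $t\geq1$ this requires $u=h/2-1$ and $k-2t\le2$. We have $\nu(h-u)=0$, and $u>\sqrt h$ gives $u\ge6,7,8$ for $r=6,7,8$. Hence $\nu(u)+\mu(u-c)\le r-2$. Equality holds only for $t=1$, $u=7$ in $E_7$ and for $t\le3$, $u\le11$ in $E_8$, and in these cases $\delta=0$. So $\mu(h-u-c)$ cannot vanish.

Since $2c\le h-1$, it follows that $u\ge g^\vee/2+3$ and $\nu(u)=0$. The two terms $\mu$ then add up to at least $r-2$. This bounds $h-2c=(u-c)+(h-u-c)$ by $6,7,9$ respectively, which is less than $u$. So $\delta=0$, and the two terms add up to at least $r-1$.

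That is impossible for $E_8$. For $E_6$ and $E_7$ it requires $h-u-c\le5/2$, that is, $(h-2u)+(h-2c)\le5$. As $(h-2u)^2\equiv4$ mod $h$, we get $h-2u=2$ and $k-2t+1=h-2c\le3$, as claimed.

We may thus use $R(s)$ for $g^\vee/2\le s\le h/2-1$, with the upper limit lowered to $h/2-3$ if $4\mid h$.

First let $\ell=h/2-1$. Then $|\ell x|=x$ for even $x<h/2$, and $|\ell x|=h/2-x$ for odd $x<h/2$. Exactly one $b_i$ is even. One of the two smallest even $s\ge g^\vee/2$ differs from $h/4$, and it has $R(s)=-1$.

For any other involution, let $s_1$ and $s_2$ be the points where $|\ell s|$ takes its largest and second largest value below $h/2$:
$$s_1=|2^{-1}\ell|,\ \ s_2=|3s_1|\quad(h\text{ odd}),\qquad s_1=\tfrac h2-\ell,\ \ s_2=|\tfrac h2-2s_1|\quad(h\text{ even}).$$
At both points $|2\ell s|\le4<\ell$. If $s_1\ge g^\vee/2$, then $s_1$ is in the allowed range and $R(s_1)=-1$. Suppose $s_1<g^\vee/2$. If $s_1\notin\{b_i\}$ and $s_2\ge g^\vee/2$, then $s_2$ is in the allowed range and $R(s_2)=-1$.

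In the remaining cases $1<s_1<g^\vee/2$, and $h$ divides $4s_1^2-1$ or $2(s_1^2-1)$ according to its parity. These finitely many cases are the entries with $h>2g^\vee$ in the table below.

**$F_4$ with $h\ge14$.** The heights of the short roots of $\Lambda_t$ are $1,1,2,3,4,5$ and $2t+5,2t+6,2t+7,2t+9,2t+10,2t+11$. An involution $u$ that fixes $\Lambda_t$ must occur twice among them, up to sign. Since $u\ge7$ and $2t\le h-9$, this forces $u=h-1$ and $2t=h-10$. We may thus use all odd $s\geq9$ up to $h-2$ for odd $h$, and up to $h-5$ for even $h$.

For even $h$ and $\ell\ne h-1$, take $s=h-\ell$. Then $|\ell s|=h-1$ and $|2\ell s|=2$, so $R(s)=-1$ unless $s\le7$. As $s^2\equiv1$ mod $2h$, the only exception is $h=24$, $\ell=17$.

For odd $h$, take $s=|h-2\ell|$. Then $|\ell s|=h-2$ and $|2\ell s|=4$, so $R(s)=-1$ unless $s\le7$ or $|4\ell|=h-1$. Squaring modulo $h$ shows that the exceptions have $h=15,21,45$.

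The involution $\ell=h-1$ is treated after the table.

**The remaining cases.** The table lists the exceptions just found, the case $(F_4)_1$, and all involutions of $E_r$ with $h\le2g^\vee$. It omits $(E_8)_2$, which was settled in section 4, and the theories on our list. The only other level of $F_4$ with $h<14$ that has an involution is $k=3$, which is on the list. An entry $\ell_t$ means that $\eta_\ell(\Lambda_t)=-1$, as one finds by multiplying $t$ factors (8).

| $g$ | $h$: $\ell_t$ |
|---|---|
| $E_6$, $h\le24$ | 15: $4_*$; 20: $9_2$; 21: $8_2$; 24: $5_2,7_4,11_2$ |
| $E_6$, $h>24$ | 33: $10_2$; 35: $6_3$; 99: $10_1$ |
| $E_7$, $h\le36$ | 20: $9_*$; 24: $5_3,7_\dagger,11_3$; 28: $13_5$; 30: $11_2$; 32: $15_2$; 33: $10_4$; 35: $6_3$; 36: $17_2$ |
| $E_7$, $h>36$ | 42: $13_2$; 51: $16_2$; 85: $16_3$; 99: $10_1$; 126: $55_3$; 255: $16_1$ |
| $E_8$, $h\le60$ | 33: $10_*$; 35: $6_*$; 36: $17_3$; 39: $14_1$; 40: $9_2,11_\dagger,19_2$; 42: $13_6$; 44: $21_4$; 45: $19_1$; 48: $7_3,17_2,23_7$; 51: $16_4$; 52: $25_2$; 55: $21_2$; 56: $13_1,15_3,27_2$; 57: $20_2$; 60: $11_5,19_3,29_2$ |
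| $E_8$, $h>60$ | 63: $8_1$; 66: $23_1$; 78: $25_2$; 80: $31_1$; 87: $28_2$; 99: $10_5$; 130: $51_1$; 261: $28_5$; 323: $18_1$; 390: $181_5$; 783: $28_1$ |
| $F_4$ | 10: $9_*$; 15: $11_\dagger$; 21: $13_1$; 24: $17_2$; 45: $19_2$ |

Each label $\Lambda_t$ in the table survives. For $F_4$, and for $h>2g^\vee$, this was shown above. In the other cases (9) gives $M(u)<M(1)$ for every involution $u$. For example, for $E_8$ with $h=39$ and $\ell=14$ we have $|\ell b_i|=8,9,1$, $|15\ell|=15$ and $|30\ell|=9<14$. So $R(15)=-1$, while $M(1)=7$ and $M(14)=5$ for $t=1$.

In the cases marked $*$, the involution is the only non-trivial element of $K$ modulo $\pm1$ and $m$, and it permutes the heights of the vacuum. The vacuum then couples only to simple currents.

In the cases marked $\dagger$, and for $\ell=h-1$ in $F_4$, all other involutions are by now excluded from $H$. We therefore only need a label with $\eta_\ell=-1$ that is not fixed by $\ell$ itself. The following representations serve. Their heights are those of the vacuum, with the numbers in the denominator replaced by those in the numerator.

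| case | representation | $\sigma_\ell(d)<0$ | not fixed since |
|---|---|---|---|
| $E_7$, $h=24$, $\ell=7$ | 1539 | $\frac{[12][15][18][19]}{[1][2][4][5]}$ | $M(2)=5$, $M(10)=4$ |
| $E_8$, $h=40$, $\ell=11$ | 3875 | $\frac{[14][20][25][30][31]}{[1][4][6][7][10]}$ | $M(2)=7$, $M(18)=5$ |
| $F_4$, $h=15$, $\ell=11$ | 324 | $\frac{[3][12][15][18][20]}{[1][2][5][6][10]}$ | $M(4)=3$, $M(14)=2$ |
| $F_4$, $h\geq14$, $\ell=h-1$ | 26 | $\frac{[3][8][13][18]}{[1][4][6][9]}$ | $M(3)=2$, $M(h-3)\le1$ |

**$G_2$.** For $m=15$ we are in the situation $*$. The values $m=21,24$ are on the list, and $m=18,27$ have no involution. So let $m\ge30$, and put $\xi=\ell/m\in(0,\frac12)$.

We describe a label by its short heights $(x,y,z)$, where $z=x+y$. The long heights are $y-x$, $x+z$, $y+z$, and the vacuum is $(1,4,5)$. An involution that fixes the label either exchanges two of $x,y,z$ up to sign, so that their squares are congruent modulo $m$, or it is $\pm1$ modulo $m/\gcd(x,y,m)$. We restrict $\xi$ in four steps, each time for all involutions in $H$ at once.

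First take $(2,5,7)$, with $\sigma_\ell(d)=[2][7][12]/([1][4][6])$. This is positive exactly for
$$\xi\in(0,\tfrac1{12})\cup(\tfrac17,\tfrac27)\cup(\tfrac5{12},\tfrac37).$$
The label can be fixed only for $m=45$, where the only involution has $\xi=19/45$ and already lies in this set. So $\xi$ lies in this set in all cases. In particular $\ell\ne h\pm1$ and $\ell\neq m/2-1$, so that only exchanges matter from now on.

Next take $(3,6,9)$, with $\sigma_\ell(d)=[3][12][15]/([1][4][5])$. An exchange of 3 and 6 needs $m=27$. An exchange involving 9 needs $m\mid45$ or $m\mid72$, hence $9\mid m$, and is then impossible for a unit. So this label survives, and positivity leaves
$$\xi\in(0,\tfrac1{15})\cup(\tfrac16,\tfrac4{15}).$$

Third, the second interval is covered by the following labels. Its subdivision points have denominators less than $m$, so $\xi$ is not one of them.

| label | $\sigma_\ell(d)$ | negative on |
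|---|---|---|
| $(4,10,14)$ | $\frac{[10][14][18][24]}{[1][3][5][9]}$ | $(\frac16,\frac5{24})\cup(\frac3{14},\frac14)$ |
| $(1,13,14)$ | $\frac{[12][13][14][15][27]}{[3][4][5][6][9]}$ | $(\frac5{24},\frac3{14})$ |
| $(2,8,10)$ | $\frac{[2][8][10][12][18]}{[1][3][4][5][9]}$ | $(\frac14,\frac4{15})$ |

All three survive. The last is not fixed, because $|2\ell|>10$ in the remaining range. The second could be fixed only by $\ell=13$ with $m\mid168$ or by $\ell=14$ with $m\mid195$, and then $\xi$ is outside the range. The first could be fixed only if $m$ divides $84$, $96$ or $180$, which leaves $\xi=\frac{11}{60},\frac{17}{96},\frac{19}{90}$. Of these only $\frac{19}{90}$ fixes it, and does so with $\eta=1$.

Finally, let $\ell$ be the smallest involution in $H$. Now $\xi<\frac1{15}$ and $m<\ell^2$, so $\ell>15$. Take the least $y\equiv1$ mod 3 with $(2y+1)\xi>1$. Among the heights of $(1,y,y+1)$ and of the vacuum, only $2y+1$ has a negative sine, so $\eta_\ell=-1$. This label can be fixed only by the involutions $y$ and $y+1$. But $y+1<m/2\ell+7/2<\ell$, so neither is in $H$. The label survives, in contradiction with (3).

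This completes the proof of the statement in section 1.

## 7. Discussion

The expectation of [1] holds in a strong form. Exceptional Galois extensions are finite in number over all simple algebras together, even if one allows arbitrary real combinations of all Galois matrices. The reason is visible in (3). A negative conjugate quantum dimension can be tolerated only at a fixed point, and outside the twelve theories there are too few fixed points for this.

In each of the twelve theories the vacuum block is the known one. For the classical algebras this is part of the classifications quoted in section 4. For the other five theories the $K$-orbit of the vacuum has two elements, except for $(E_6)_4$, where it has four, two of them of half-integer conformal weight. So the vacuum couples to a single further field $j$. The invariant of [1] has a fixed point $i$ with $S_{ji}=-S_{0i}$, and $(ZS)_{0i}=(SZ)_{0i}\ge0$ then forces $Z_{0j}=1$.

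Some questions are not settled here. We have not listed the Galois invariants whose vacuum couples only to simple currents; infinite series of these are described in [4]. For a general theory with $16\mid N$, section 2 still allows elements of order $4,8,\dots$, and we do not know whether they can be needed. The results of sections 2 and 3 apply unchanged to semisimple algebras, to coset theories and to simple current extensions, but (3) remains to be solved there.
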